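\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
{\Large\bf The Exact Boundary between Integrability and Chaos\\[3pt]
in the N=2 Maxwell-Chern-Simons-Higgs Mechanical Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the spatially homogeneous reduction of the non-minimally coupled N=2 Maxwell-Chern-Simons-Higgs model, with charge $e$, magnetic coupling $g$ and Chern-Simons mass $\kappa\neq0$. We prove that it is Liouville integrable with real-analytic integrals if and only if the coupling is critical, $g=-e/\kappa$. In that regime, where the Painlev\'e test had suggested non-integrability, we exhibit five independent constants of motion and solve the equations by elliptic functions and quadratures.

For every other coupling, including the minimal one, we prove that every sufficiently high energy level contains a horseshoe. Its topological entropy tends to infinity with the energy $E$. Except for two ratios of the couplings, it is at least $(|\kappa|/4\pi-o(1))\log E$. No coupling is assumed small and no numerical input is used.
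\end{abstract}

\section{Introduction and Motivation}

Spatially homogeneous fields turn a gauge theory into a mechanical system, for which regular and chaotic motion can be told apart by the methods of Hamiltonian dynamics. This approach began with Yang-Mills theory \cite{savvidy,biro}, where Ziglin went on to give a rigorous non-integrability proof \cite{ziglin}. For planar theories with a Chern-Simons term, the evidence for chaos has come from singularity tests and numerical integration. Bambah {\it et al.} \cite{bambah} found that the homogeneous Chern-Simons-Higgs system is integrable, and observed chaos once a Maxwell term is added. Escalona {\it et al.} \cite{escalona} included a non-minimal coupling and saw both ordered and chaotic ranges of it.

The closest work to ours is that of de Assis, Helay\"el-Neto, Haas and Nogueira \cite{source}. They reduced the N=2 Maxwell-Chern-Simons-Higgs model of \cite{vortex} to four degrees of freedom. They found no Noether point symmetry beyond those giving the energy and one angular momentum. They also found that the Painlev\'e test fails both for general $g$ and at the critical value $g=-e/\kappa$, and suggested that the extended supersymmetry spoils integrability even there. Their simulations, however, showed chaos at $g=0$ and regular orbits at critical coupling, which they attributed in part to a partial decoupling of the scalars. To our knowledge, neither integrability nor chaos has since been proved for this model. We settle both questions in terms of the single parameter
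\[
\mu=e+\kappa g .
\]

\begin{theorem}
Let $e,g,v,\kappa$ be real, with $\kappa\neq0$, and let $H$ be the Hamiltonian (\ref{H}).
\begin{enumerate}
\item[(a)] If $\mu=0$, there are five independent analytic constants of motion, four of them in involution. Every compact invariant set has zero topological entropy.
\item[(b)] If $\mu\neq0$, every level $H=E$ with $E$ large enough contains a horseshoe, lying in the invariant sector where the gauge field vanishes. As $E\to\infty$, the entropy of the flow on it is at least
\[
\Big(\frac{|\kappa|}{4\pi}-o(1)\Big)\log E\ \ \mbox{ if }\mu^2\neq2\kappa^2g^2,\qquad
\Big(\frac{|\kappa|}{\pi}-o(1)\Big)\log\log E\ \ \mbox{ if }\mu^2=2\kappa^2g^2 .
\]
\item[(c)] If $\mu\neq0$, the full system does not have four independent real-analytic constants of motion in involution.
\end{enumerate}
\end{theorem}

Several of our tools come from elsewhere. The amplification of an oscillator whose frequency repeatedly passes through zero is familiar from the theory of preheating \cite{kls}. We obtain symbolic dynamics by stretching along paths \cite{ky,pz}, and hyperbolicity from Katok's theorem \cite{katok}. The step from (b) to (c) combines arguments of Moser \cite{moser} and Ziglin \cite{ziglin}. Liu, Liu and Zhang \cite{llz} recently used Ziglin's argument to prove that analytic integrability forces zero entropy on any compact regular energy hypersurface (see also \cite{cj} for geodesic flows). Our energy levels are not compact, so we give a short direct proof of the implication we need. What is new here is the separation of variables behind (a), the construction behind (b), and the resulting classification.

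In Section 2 we rewrite the Hamiltonian as a sum of squares. Section 3 shows that (b) implies (c). Section 4 solves the critical regime and proves (a). Section 5 proves (b), and Section 6 comments on the scope of the results.

\section{Describing the Model}

The variables are the gauge field $A=(A_1,A_2)$, the real Higgs field $\phi$ and the neutral scalar $M$. Put $A^\perp=(-A_2,A_1)$ and
\[
\rho=\phi^2,\quad G=1-g^2\rho,\quad Q=\kappa+2eg\rho,\quad
W=\tfrac e2(\rho-v^2)+(\kappa+eg\rho)M .
\]
We take as the definition of the model the effective Lagrangian of \cite{source},
\[
L=\frac G2|\dot A|^2-\frac Q2A^\perp\!\cdot\dot A+\frac{\dot M^2+\dot\phi^2}{2}-g\phi\dot\phi\dot M
-\frac{e^2\rho}{2}\big(|A|^2+M^2\big)-\frac{W^2}{2G}.
\]
With $\Pi=(\pi_1,\pi_2)$ conjugate to $A$, the Hamiltonian is
\begin{equation}\label{H}
H=\frac{|\Pi+\frac Q2A^\perp|^2+p_\phi^2+P_M^2+2g\phi p_\phi P_M+W^2}{2G}
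+\frac{e^2\rho}{2}\big(|A|^2+M^2\big).
\end{equation}
The phase space is the connected region $G>0$ of $\mathbb R^8$. The known second integral is $p_\zeta=A^\perp\cdot\Pi$.

In the scalar sector we make the canonical point transformation
\[
N=M-\tfrac g2(\rho-v^2),\qquad P=P_M,\qquad p=p_\phi+g\phi P_M ,
\]
with conjugate pairs $(N,P)$ and $(\phi,p)$. It turns the scalar kinetic energy into $P^2/2+p^2/2G$. In the gauge sector we use
\[
\alpha=\Pi+\tfrac\kappa2A^\perp,\qquad \beta=\Pi-\tfrac\kappa2A^\perp ,
\]
which satisfy $\{\alpha_1,\alpha_2\}=-\kappa$, $\{\beta_1,\beta_2\}=\kappa$ and $\{\alpha_i,\beta_j\}=0$.

For any two vectors or scalars $X_1,X_2$, expanding both sides gives
\[
\frac{|X_1+eg\rho X_2|^2}{G}+e^2\rho|X_2|^2=|X_1|^2+\frac\rho G|gX_1+eX_2|^2 .
\]
We apply this to $(X_1,X_2)=(\alpha,A^\perp)$ and to $(X_1,X_2)=(\kappa M+\frac e2(\rho-v^2),M)$. With $\lambda=g(e+\mu)/2$, the result is
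\begin{align}
H={}&\frac{P^2}{2}+\frac12\Big(\kappa N+\frac\mu2(\rho-v^2)\Big)^2+\frac{|\alpha|^2}{2}+\frac{p^2}{2G}\nonumber\\
&+\frac{\rho}{2G}\left[\big(\mu N+\lambda(\rho-v^2)\big)^2+\frac{|\mu\alpha-e\beta|^2}{\kappa^2}\right].\label{squares}
\end{align}
Every coupling of $N$ or $\alpha$ to the other variables carries a factor $\mu$.

Since $H$ is quadratic in $(A,\Pi)$, the {\it scalar sector} $\mathcal S=\{A=\Pi=0\}$ is invariant. On it the motion has two degrees of freedom, with Hamiltonian $H_s=H|_{\mathcal S}$. By a {\it horseshoe} we mean a transitive, locally maximal hyperbolic Cantor set of a Poincar\'e map in a level of $H_s$, together with the orbits through it. Each of its points is a limit of its other points along both the stable and the unstable curve.

\section{Integrability Analysis: General Case}

Suppose that the level $\Sigma=\{z\in\mathcal S:H_s(z)=E\}$ contains a horseshoe $\Gamma$. Section 5 shows that this is so when $\mu\neq0$. We prove that the full system is then not analytically integrable. Fix a point $z_0\in\Gamma$ whose orbit is dense in $\Gamma$.

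\subsection{Leading terms of the constants of motion}

An analytic function on $\Sigma$ that vanishes on $\Gamma$ near $z_0$ vanishes identically near $z_0$. Indeed, $\Gamma$ accumulates at each of its points along the flow, stable and unstable directions, so the differential of the function also vanishes on $\Gamma$. Repeating the argument, so do all its derivatives.

Choose analytic canonical coordinates $(q_1,\varepsilon,q_2,p_2)$ on $\mathcal S$, centred at $z_0$, with $\varepsilon=H_s-E$. Together with $(A,\Pi)$ they are canonical coordinates on phase space, and $\Sigma=\{\varepsilon=0,\ A=\Pi=0\}$.

Let $F\not\equiv0$ be an analytic constant of motion, possibly complex-valued. Let $F^\circ$ be the lowest nonzero homogeneous term of its Taylor series at $z_0$, and let $m$ be its degree. The flow preserves the order of vanishing of $F$. Hence all derivatives of $F$ of order less than $m$ vanish on the orbit of $z_0$, then on $\Gamma$, and then on $\Sigma$ near $z_0$. Thus $F$ vanishes to order $m$ along $\Sigma$, and
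\begin{equation}\label{lead}
F^\circ\ \mbox{is a polynomial in}\ \varepsilon,A,\Pi\ \mbox{only}.
\end{equation}

\subsection{Counting integrals in involution}

We use Ziglin's lemma (\cite[Part I, \S1.2]{ziglin}; see also \cite{audin}): {\it if $F_1,\dots,F_n$ are functionally independent analytic germs at a point, there are $n$ polynomials in $F_1,\dots,F_n$ whose lowest homogeneous terms are algebraically independent.}

Suppose $F_1,\dots,F_4$ are independent analytic constants of motion in involution. By the lemma, we may assume that $F_1^\circ,\dots,F_4^\circ$ are algebraically independent. They are in involution, because $\{F_i^\circ,F_j^\circ\}$ is a homogeneous component of $\{F_i,F_j\}=0$. By (\ref{lead}), this bracket involves only derivatives in $A$ and $\Pi$.

At a generic point the four differentials $dF_i^\circ$ are independent. Dropping their $d\varepsilon$ components leaves a span of dimension at least three. This span is isotropic in a symplectic space of dimension four, which is impossible. Hence (b) implies (c).

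\section{Critical coupling regime}

For $\mu=0$ we have $e=-\kappa g$ and $\lambda=-\kappa g^2/2$, and (\ref{squares}) separates:
\[
H=\frac{P^2+\kappa^2N^2}{2}+\frac{|\alpha|^2}{2}+K,\qquad
K=\frac{p^2+g^2|\beta|^2\rho+\frac14\kappa^2g^4\rho(\rho-v^2)^2}{2G}.
\]
The condition $\alpha=0$ gives the first-order gauge equations studied in \cite{source}. The condition $N=0$ is the relation between $M$ and $\phi$ obeyed by the self-dual vortices of \cite{vortex}. In the homogeneous system neither condition need be imposed, since the departures from them are free oscillators. Indeed,
\[
a=\alpha_1+i\alpha_2,\qquad b=P+i\kappa N\qquad\mbox{obey}\qquad \dot a=i\kappa a,\quad \dot b=i\kappa b .
\]
Therefore
\[
|a|^2,\qquad |b|^2,\qquad |\beta|^2,\qquad K,\qquad \mathrm{Re}\,(a\bar b)
\]
are constants of motion. The first four are in involution, since $K$ depends only on $\phi,p$ and $|\beta|^2$. All five are independent: only $K$ contains $p$, only $|\beta|^2$ among the others contains $\beta$, and the remaining three are independent functions of $a,b$. The two known integrals are $H=\frac12(|a|^2+|b|^2)+K$ and $p_\zeta=(|a|^2-|\beta|^2)/2\kappa$.

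The remaining equations are solved in the time $\sigma$ defined by $dt=G\,d\sigma$. We have $d\phi/d\sigma=p$, so
\begin{align}
\Big(\frac{d\rho}{d\sigma}\Big)^2&=8K\rho(1-g^2\rho)-4g^2|\beta|^2\rho^2-\kappa^2g^4\rho^2(\rho-v^2)^2,\label{ell}\\
\frac{d}{d\sigma}(\beta_1+i\beta_2)&=-i\kappa g^2\rho\,(\beta_1+i\beta_2).\nonumber
\end{align}
Thus $\rho(\sigma)$ is an elliptic function or a degeneration of one, and both $t$ and $\arg(\beta_1+i\beta_2)$ follow from the one quadrature $\int\rho\,d\sigma$.

For fixed $|\beta|$, the pair $(\phi,p)$ obeys an autonomous planar system, whose recurrent orbits are equilibria or closed curves. Over such an orbit $a$ and $b$ rotate uniformly, and the angle of $\beta$ is the integral of a periodic function. The full orbit is then quasi-periodic. By Poincar\'e recurrence, every ergodic measure on a compact invariant set lives on the closure of such an orbit, so it has zero entropy. The variational principle completes the proof of (a).

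Equation (\ref{ell}) also shows that the strong Painlev\'e property must fail. For $g\neq0$ and generic values of the integrals, the elliptic function $\rho$ takes the value $g^{-2}$ at some complex $\sigma$. There
\[
(d\rho/d\sigma)^2=-4|\beta|^2/g^2-\kappa^2(g^{-2}-v^2)^2\neq0,
\]
so $dt/d\sigma=G$ has a simple zero. Hence $\rho$ has movable square-root branch points as a function of $t$, although the system is integrable.

\section{Analysis of chaos}

From now on $\mu\neq0$ and we work in $\mathcal S$. At high energy, $N$ performs a large oscillation and $\phi$ is a fast oscillator with frequency close to $|\mu N|$. Twice per cycle this frequency passes near zero, and the action of $\phi$ is multiplied by a factor that depends on its phase. Between these passages the action is almost constant, while the phase advances by an amount that depends strongly on the action. We estimate the two stages separately and then combine them.

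\subsection{Equations of motion and scaling}

Put $x=\mu N-\lambda v^2+\kappa/2$, and define the constant $w$ by $\kappa N-\mu v^2/2=\kappa x/\mu+w$. Since $2\lambda-\kappa g^2=2eg$, expanding (\ref{squares}) gives
\[
H_s=\frac{P^2}{2}+\frac12\Big(\frac{\kappa x}{\mu}+w\Big)^2+\frac{p^2+x^2\rho}{2G}+\frac{eg\,x\rho^2}{G}+V(\rho),
\]
where $V=\mu w\rho/2+\mu^2\rho^2/8+\rho(\lambda\rho-\kappa/2)^2/2G$. On the level $H_s=E$ we set
\[
\delta=(2\mu^2E)^{-1/4},\quad k=|\kappa|\delta,\quad \tau=t/\delta,\quad y=\delta x,\quad u=\delta^2\mu P,\quad \xi=\delta p,
\]
and
\[
\gamma=g^2,\qquad h=\frac{\xi^2+y^2\rho}{2G},\qquad \omega=\sqrt{y^2+2\gamma h},\qquad f=\frac{y\rho}{G}.
\]
With a prime for $d/d\tau$, Hamilton's equations are
\begin{align}
y'&=u, & u'&=-k^2y-\mu^2\delta^2f-\delta^3\big(\kappa\mu w+\mu^2eg\rho^2/G\big),\label{slow}\\
\phi'&=\xi/G, & \xi'&=-\omega^2\phi/G+r\phi,\label{fast}
\end{align}
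where $r=-2\delta eg\,y\,\partial_\rho(\rho^2/G)-2\delta^2\partial_\rho V$. The energy relation is
\begin{equation}\label{energy}
u^2+(\kappa\delta y+\mu w\delta^2)^2+2\mu^2\big(\delta^2h+\delta^3eg\,y\rho^2/G+\delta^4V\big)=1 .
\end{equation}

The definitions give $\xi^2+\omega^2\phi^2=2h$. For $y\neq0$ we may therefore introduce an action $j=h/\omega$ and an angle $\theta$ by
\[
\xi=\sqrt{2j\omega}\,\cos\theta,\qquad \phi=\sqrt{2j/\omega}\,\sin\theta .
\]
With $R=\sqrt{y^2+\gamma^2j^2}$, one has
\begin{equation}\label{ident}
\omega=R+\gamma j,\qquad \omega G=R+\gamma j\cos2\theta,\qquad
f=\frac{jy}{R}\Big(1-\frac{\cos2\theta}{G}\Big).
\end{equation}
Equation (\ref{fast}) gives $h'=uf+r\phi\xi/G$. As a function of $j$ and $y$, the quantity $h=j\omega$ has derivatives $\partial_jh=\omega^2/R$ and $\partial_yh=jy/R$. These facts and $\tan\theta=\omega\phi/\xi$ lead to the exact equations
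\begin{align}
\frac{j'}{j}&=-\frac{uy}{\omega^2}\frac{\cos2\theta}{G}+\frac{rR}{\omega^2}\frac{\sin2\theta}{G},\label{jeq}\\
\theta'&=\frac\omega G+\frac{\omega'}{2\omega}\sin2\theta-\frac r\omega\sin^2\theta .\label{theq}
\end{align}

We split the motion at $|y|=Y$, where $Y$ is a large constant, and take $\delta\le\delta_0(Y)$. Constants in $O(\cdot)$ depend only on $e,g,v,\kappa$. Those in $O_Y(\cdot)$ may also depend on $Y$.

\subsection{The excursion through $|y|\ge Y$}

\begin{lemma}\label{exc}
Let $Y$ be large enough and $\delta\le\delta_0(Y)$. A solution that starts at $|y|=Y$, moving outwards with $0<j\le1/2$, first returns to $|y|=Y$ at a time $T=\pi/k+O_Y(1)$. Any two values of $j$ on $[0,T]$ have ratio at most $1.1$. If $j_*$ is the value at $\tau=\pi/2k$, then $\theta(T)-\theta(0)=\Theta(j_*)+O_Y(1)$, where
\begin{equation}\label{twist}
\Theta(j)=\frac{2}{k^2}+\Big(2g^2-\frac{\mu^2}{\kappa^2}\Big)\frac{\pi j}{k}+3g^4j^2\log\frac1\delta .
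\end{equation}
\end{lemma}

\begin{proof}
We treat $y\ge Y$. The other case follows by replacing $(y,u)$ with $(-y,-u)$, which changes only the signs of terms that we estimate in absolute value.

{\it Slow motion.} Let $[0,T]$ be the maximal interval on which $y\ge Y$, $j\le1$ and $k\tau\le5\pi/4$. On it,
\[
\omega=y+O(1),\quad \rho\le2/y,\quad G=1+O(1/y),\quad f=O(1),\quad r=O(\delta).
\]
By (\ref{energy}), $|u|=1+O_Y(\delta^2)$ whenever $y=Y$. By (\ref{slow}), $y''+k^2y=O(\delta^2)$. Variation of constants gives
\begin{equation}\label{sine}
y=k^{-1}\sin k\tau+O_Y(1),\qquad u=\cos k\tau+O_Y(\delta).
\end{equation}
Thus $u\ge1/2$ for $k\tau\le\pi/4$, and $u\le-1/2$ for $k\tau\ge3\pi/4$. In between, $y\ge1/2k$. Using $y$ as the integration variable on the two outer ranges, we get
\begin{equation}\label{ints}
\int_0^T\frac{d\tau}{y^2}=O(Y^{-1}),\qquad \int_0^T\frac{d\tau}{y^3}=O(Y^{-2}),\qquad
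\int_0^T\frac{d\tau}{y}=O\Big(\log\frac1\delta\Big).
\end{equation}
Also $|u|\le2$ and $\delta=O(1/y)$, so $u'=O(\delta^2y)=O(1/y)$.

{\it The action.} Equation (\ref{jeq}) gives $j'=O(1/y)$. Hence
\[
\omega'=\frac{y}{R}u+\frac{\gamma\omega}{R}j'=u+O(1/y),
\]
and (\ref{theq}) becomes
\begin{equation}\label{th2}
\theta'=\frac\omega G+\frac{u}{2y}\sin2\theta+O(y^{-2}).
\end{equation}
It follows that
\begin{equation}\label{parts}
\frac{\cos2\theta}{G}=\frac{(\sin2\theta)'}{2\omega}+O(y^{-2}),\qquad
\frac{\sin2\theta}{G}=-\frac{(\cos2\theta)'}{2\omega}+O(y^{-2}).
\end{equation}
Insert the first relation in (\ref{jeq}). Since $(uy/\omega^3)'=O(y^{-3})$, we find
\begin{equation}\label{adiab}
\Big(\log j+\frac{uy}{2\omega^3}\sin2\theta\Big)'=O\big(y^{-3}+\delta/y\big).
\end{equation}
By (\ref{ints}), any two values of $\log j$ differ by $O(Y^{-2}+\delta\log(1/\delta))$. This is less than $\log1.1$ for $Y$ large and $\delta$ small. So the interval does not end with $j=1$. By (\ref{sine}) it does not end with $k\tau=5\pi/4$ either. Therefore $y(T)=Y$, and (\ref{sine}) gives $T=\pi/k+O_Y(1)$.

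{\it Two refinements.} Put $\ell=Y+\min(\tau,T-\tau)$. The bounds stated after (\ref{sine}) show that $y/\ell$ lies between two positive constants. Moreover, (\ref{sine}) gives $y-\ell=O_Y(1+\delta^2\ell^3)$. Hence $1/y-1/\ell$ has a bounded integral, and
\begin{equation}\label{logint}
\int_0^T\frac{d\tau}{y}=2\log\frac1\delta+O_Y(1).
\end{equation}
Integrating (\ref{adiab}) from $\tau$ to $\pi/2k$ gives
\[
|j-j_*|=O_Y\Big(\ell^{-2}+\delta+\delta\,\big|\log(\delta\ell)\big|\Big).
\]
Each term on the right has a bounded integral over $[0,T]$, so
\begin{equation}\label{L1}
\int_0^T|j-j_*|\,d\tau=O_Y(1).
\end{equation}

{\it The back-reaction.} By (\ref{ident}) and (\ref{parts}),
\[
f=j-\frac{j}{2\omega}(\sin2\theta)'+O(y^{-2}).
\]
We integrate by parts, using $(j/\omega)'=O(y^{-2})$, (\ref{ints}) and (\ref{L1}). This gives $\int_0^Tf\,d\tau=\pi j_*/k+O_Y(1)$. Now integrate the equation for $u'$ in (\ref{slow}) over $[0,T]$ and divide by $k^2$. Since $u(T)-u(0)=-2+O_Y(\delta^2)$,
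\begin{equation}\label{yint}
\int_0^Ty\,d\tau=\frac2{k^2}-\frac{\mu^2}{\kappa^2}\frac{\pi j_*}{k}+O_Y(1).
\end{equation}

{\it The phase.} By (\ref{ident}), $\omega/G=\omega^2/R-(\gamma j\omega/R)\cos2\theta/G$. With (\ref{parts}), equation (\ref{th2}) becomes
\[
\theta'=\frac{\omega^2}{R}-\frac{\gamma j}{2R}(\sin2\theta)'-\frac{u}{4y\omega}(\cos2\theta)'+O(y^{-2}).
\]
The coefficients $j/R$ and $u/y\omega$ are bounded and have derivatives $O(y^{-2})$. After integration by parts, all terms but the first contribute $O(1)$. Finally,
\[
\frac{\omega^2}{R}=R+2\gamma j+\frac{\gamma^2j^2}{R}=y+2\gamma j+\frac{3\gamma^2j^2}{2y}+O(y^{-3}).
\]
Integrating with the help of (\ref{logint}), (\ref{L1}) and (\ref{yint}) yields (\ref{twist}).
\end{proof}

\subsection{The passage through $|y|\le Y$}

On each of the four sections $y=\pm Y$, $u\gtrless0$, relation (\ref{energy}) determines $u$ for small $(\phi,\xi)$. So $(\phi,\xi)$ are coordinates there, and so is
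\[
\sqrt j\,e^{i\theta}=\chi\,\big(1+O_Y(|\chi|^2)\big),\qquad \chi=\frac{\xi+iY\phi}{\sqrt{2Y}} .
\]

\begin{lemma}\label{win}
For $Y$ large enough there are $\theta_0$, $0<\eta_0\le1/2$ and $\delta_0>0$ with the following property. For $\delta\le\delta_0$, a solution that enters $|y|\le Y$ with $0<j_{\rm in}\le\eta_0$ leaves on the opposite side, after a time $O_Y(1)$, with $1/6\le j_{\rm out}/j_{\rm in}\le6$. The ratio is at most $1/5$ if $\theta_{\rm in}=\theta_0$, and at least $5$ if $\theta_{\rm in}=\theta_0+\pi/2$.
\end{lemma}

\begin{proof}
Equations (\ref{slow})--(\ref{energy}) are analytic in $\delta$ at $\delta=0$, and $\phi=\xi=0$ is invariant. The passage map is therefore analytic in $(\chi,\delta)$ near $(0,0)$ and fixes $\chi=0$. At $\delta=0$ we have $y=\pm\tau$. In either direction, the linear part of the map is then the propagator $B_Y$ of
\[
\phi''+\tau^2\phi=0
\]
from $\tau=-Y$ to $\tau=Y$. It is a real-linear, area-preserving map of the $\chi$ plane.

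For $\tau>0$, the even and odd solutions are
\[
\sqrt{\frac{\pi\tau}{2}}\,J_{\mp1/4}\Big(\frac{\tau^2}{2}\Big)
=\sqrt{\frac2\tau}\,\Big[\cos\Big(\frac{\tau^2}{2}\pm\frac\pi8-\frac\pi4\Big)+o(1)\Big],
\]
and the corresponding asymptotic formula holds for their derivatives. Let $\chi_{\rm e},\chi_{\rm o}$ be their values of $\chi$ at $\tau=Y$. As $Y\to\infty$, the moduli tend to $1$ and the angle between them tends to $\pi/4$. By parity, the values at $\tau=-Y$ are $-\bar\chi_{\rm e}$ and $\bar\chi_{\rm o}$. For the combination with real coefficients $c_1,c_2$, the ratio $|\chi_{\rm out}|^2/|\chi_{\rm in}|^2$ thus tends uniformly to
\[
\frac{c_1^2+c_2^2+\sqrt2\,c_1c_2}{c_1^2+c_2^2-\sqrt2\,c_1c_2}.
\]
The maximum of this expression is $3+2\sqrt2$, which lies strictly between $5$ and $6$.

For large $Y$, the squared singular values of $B_Y$ therefore lie in $(5,6)$ and $(1/6,1/5)$. Let $\theta_0$ be the most contracted direction. The most expanded one is orthogonal to it. These strict inequalities persist for small $\chi$ and $\delta$.
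\end{proof}

\subsection{Symbolic dynamics}

Fix $Y$ so that both lemmas hold, and fix $\eta=\eta_0/100$. Only $\delta$ varies from now on. In each of the two incoming sections $\{y=\mp Y,\ \pm u>0\}$, consider the rectangle
\[
\mathcal R_\pm=\{\eta\le j\le2\eta,\ \ \theta_0\le\theta\le\theta_0+\pi/2\}.
\]
Let $\Phi_\pm$ be a passage followed by an excursion. It maps one incoming section into the other. Each such step multiplies $j$ by at most $6.6$, and $2\cdot6.6^2<100$. So the return map $\Phi=\Phi_-\circ\Phi_+$ is an analytic, area-preserving embedding of a neighbourhood of $\mathcal R_+$. Its return time, measured in $t$, is $2\pi/|\kappa|+O_Y(\delta)$.

On $\mathcal R_+$ choose a continuous determination of the angle $\theta_{\rm out}$ after the passage. It can be taken bounded uniformly in $\delta$, because the passage map is continuous down to $\delta=0$. Continuing it along the excursion gives a continuous real function $\Psi$ on $\mathcal R_+$, equal modulo $2\pi$ to the angle of the image under $\Phi_+$. The value $j_*$ is also a continuous function on $\mathcal R_+$. By Lemma \ref{exc},
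\begin{equation}\label{Psi}
|\Psi-\Theta(j_*)|\le C,
\end{equation}
with $C$ independent of $\delta$.

Call a path in a rectangle a {\it crossing} if it joins the sides $\theta=\theta_0$ and $\theta=\theta_0+\pi/2$. By the two lemmas, $j_*\le0.44\eta$ at one end of a crossing of $\mathcal R_+$, and $j_*\ge5\eta/1.1$ at the other. So there is a subpath on which $j_*$ goes from $1.2\eta$ to $1.8\eta$ without leaving that interval. By Lemma \ref{exc}, its image under $\Phi_+$ lies in $\eta\le j\le2\eta$.

By (\ref{Psi}), the values of $\Psi$ on this subpath cover the interval between $\Theta(1.2\eta)$ and $\Theta(1.8\eta)$, shortened by $C$ at each end. That interval does not depend on the path. It contains $n$ of the intervals $I_m=[\theta_0,\theta_0+\pi/2]+2\pi m$, $m\in\mathbb Z$, where
\begin{equation}\label{n}
n=\frac{|\Theta(1.8\eta)-\Theta(1.2\eta)|}{2\pi}+O_Y(1).
\end{equation}
For these $m$, define the pairwise disjoint compact sets
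\[
D_m^+=\{z\in\mathcal R_+:\ \Phi_+(z)\in\mathcal R_-,\ \Psi(z)\in I_m\}.
\]
We have shown that, for each such $m$, every crossing of $\mathcal R_+$ has a subpath in $D_m^+$ whose image is a crossing of $\mathcal R_-$. The same argument gives $n$ sets $D_m^-\subset\mathcal R_-$ for $\Phi_-$.

The $n^2$ sets $D_m^+\cap\Phi_+^{-1}(D_{m'}^-)$ are compact and disjoint. By taking nested subpaths, we find an orbit of $\Phi$ that visits them in any prescribed finite order. By compactness, the same holds for any bi-infinite order. The points whose whole orbit stays in these sets form a compact invariant set $\Lambda$, and the itinerary maps $\Lambda$ continuously onto the full shift on $n^2$ symbols. Hence
\[
h_{\rm top}(\Phi|_\Lambda)\ge2\log n .
\]

We now use Katok's theorem, in the form of \cite[Theorem S.5.9]{katok}: {\it if a $C^2$ diffeomorphism of a compact surface has an ergodic hyperbolic measure of positive entropy, then every neighbourhood of the support contains horseshoes whose entropy is greater than that of the measure minus any prescribed positive amount.}

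The restriction of $\Phi$ to a closed disc containing $\mathcal R_+$ in its interior preserves orientation, so it extends to a smooth diffeomorphism of the sphere \cite{palais}. For $n\ge2$, the variational principle gives an ergodic measure on $\Lambda$ with entropy at least $2\log n-1/2$. It is hyperbolic by Ruelle's inequality for $\Phi$ and $\Phi^{-1}$. So $\Phi$ has a horseshoe near $\Lambda$ with entropy at least $2\log n-1$. Dividing by the largest return time, the flow on it has entropy at least
\begin{equation}\label{ent}
\frac{2\log n-1}{2\pi/|\kappa|+O_Y(\delta)} .
\end{equation}
It remains to see that $n\to\infty$.

\subsection{Case with $\mu^2\neq2\kappa^2g^2$}

This case includes minimal coupling, $g=0$ and $e\neq0$. The term of (\ref{twist}) that is linear in $j$ dominates (\ref{n}), so $n$ is of order $1/\delta$, that is, of order $E^{1/4}$. Then (\ref{ent}) equals $(|\kappa|/4\pi+o(1))\log E$.

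\subsection{Case with $\mu^2=2\kappa^2g^2$}

Here $e=(-1\pm\sqrt2)\kappa g$, and the linear term vanishes. Since $\mu\neq0$, we must have $g\neq0$, so the logarithmic term of (\ref{twist}) survives. Now $n$ is of order $\log(1/\delta)$, and (\ref{ent}) equals $(|\kappa|/\pi+o(1))\log\log E$.

This proves (b). By Section 3, it also proves (c).

\section{Concluding comments}

For $\kappa\neq0$, three properties of the model are equivalent: critical coupling, real-analytic Liouville integrability, and zero entropy on all compact invariant sets.

This accounts for the regular orbits computed in \cite{source} at critical coupling. The decoupling noticed there is complete once $M$ is replaced by $N$, and it extends to the gauge variable $\alpha$. The failure of the strong Painlev\'e property in that regime is therefore no sign that the extended supersymmetry destroys integrability. Conversely, any detuning from $g=-e/\kappa$, however small, produces chaos at high enough energy.

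Two limits of the result should be kept in mind.
\begin{enumerate}
\item The horseshoes lie in the scalar sector, and so in $p_\zeta=0$. This is enough to exclude analytic integrability of the full system. We make no claim about the reduced system at a fixed value $p_\zeta\neq0$.
\item The horseshoes have zero volume, and we have not estimated the energy above which they exist. The theorem is thus compatible with the regular orbits found in \cite{source} at non-critical couplings. Whether the chaotic orbits fill a set of positive volume remains open.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{savvidy} S.G. Matinyan, G.K. Savvidy, N.G. Ter-Arutyunyan-Savvidy, Sov. Phys. JETP {\bf 53}, 421 (1981).

\bibitem{biro} T.S. Bir\'o, S.G. Matinyan, B. M\"uller, {\it Chaos and Gauge Field Theory} (World Scientific, 1994).

\bibitem{ziglin} S.L. Ziglin, {\it Branching of solutions and nonexistence of first integrals in Hamiltonian mechanics} I, II, Funct. Anal. Appl. {\bf 16}, 181 (1982); {\bf 17}, 6 (1983).

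\bibitem{bambah} B.A. Bambah, S. Lakshmibala, C. Mukku, M.S. Sriram, Phys. Rev. {\bf D47}, 4677 (1993).

\bibitem{escalona} J. Escalona, A. Antill\'on, M. Torres, Y. Jiang, P. Parmananda, Chaos {\bf 10}, 337 (2000).

\bibitem{source} L.P.G. de Assis, J.A. Helay\"el-Neto, F. Haas, A.L.M.A. Nogueira, {\it On the Integrability and Chaos of an N=2 Maxwell-Chern-Simons-Higgs Mechanical Model}, hep-th/0505159.

\bibitem{vortex} H.R. Christiansen, M.S. Cunha, J.A. Helay\"el-Neto, L.R.U. Manssur, A.L.M.A. Nogueira, Int. J. Mod. Phys. {\bf A14}, 1721 (1999), hep-th/9805128.

\bibitem{kls} L. Kofman, A. Linde, A.A. Starobinsky, Phys. Rev. {\bf D56}, 3258 (1997).

\bibitem{ky} J. Kennedy, J.A. Yorke, {\it Topological horseshoes}, Trans. Amer. Math. Soc. {\bf 353}, 2513 (2001).

\bibitem{pz} D. Papini, F. Zanolin, Adv. Nonlinear Stud. {\bf 4}, 71 (2004).

\bibitem{katok} A. Katok, L. Mendoza, Supplement to A. Katok, B. Hasselblatt, {\it Introduction to the Modern Theory of Dynamical Systems} (Cambridge University Press, 1995). See also A. Katok, Publ. Math. IH\'ES {\bf 51}, 137 (1980).

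\bibitem{moser} J. Moser, {\it Stable and Random Motions in Dynamical Systems} (Princeton University Press, 1973).

\bibitem{llz} F. Liu, X. Liu, X. Zhang, {\it Analytic Liouville Integrable Geodesic Flow Has Zero Entropy}, arXiv:2610.16640.

\bibitem{cj} X. Chen, X. Jiang, {\it A Proof of the Analytic Entropy Conjecture}, arXiv:2610.14065.

\bibitem{audin} M. Audin, {\it Hamiltonian Systems and Their Integrability} (American Mathematical Society, 2008).

\bibitem{palais} R.S. Palais, {\it Extending diffeomorphisms}, Proc. Amer. Math. Soc. {\bf 11}, 274 (1960).

\end{thebibliography}
\end{document}
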